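\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\ag}{\mathfrak{g}}
\newcommand{\ah}{\mathfrak{h}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Co}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}

\title{Maps of degree one and $\mathrm{L}^p$-measure equivalence\\ of nilpotent groups}
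\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of L\'opez Neumann and Paucar that mutually cobounded $\Lp^p$-measure equivalence preserves the Betti numbers of finitely generated nilpotent groups when $p$ is large. We smooth the cocycle into proper maps of degree $\pm1$ between the Mal'cev completions, average the pullbacks of invariant forms, and apply Poincar\'e duality. The proof works as soon as $p$ is at least twice the degree of growth, and it gives an isomorphism of real cohomology algebras.

\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 37A20, 20F18, 20J06, 22E25.

\vspace*{2mm}\noindent Keywords and Phrases: Measure equivalence, nilpotent groups, Betti numbers, degree, Poincar\'e duality.
\end{abstract}

\tableofcontents

\section*{Introduction}

Gromov's \emph{measure equivalence} (ME) \cite{Gro} imitates the way in which two lattices act on a locally compact group from the left and from the right. It does not distinguish infinite amenable groups \cite{OW}. Their geometry reappears if the cocycles of the coupling are required to be $p$-integrable, which leads to \emph{$\Lp^p$-measure equivalence} \cite{BFS}. The definitions are recalled in Section~\ref{sec:prelim}.

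\paragraph{Nilpotent groups up to $\Lp^p$-ME}
For finitely generated nilpotent groups, the associated Carnot group is an $\Lp^1$-ME invariant by work of Austin and Pansu \cite{Aus,Pan}. Delabie, Llosa Isenrich and Tessera \cite{DLT} showed that it is a complete invariant,\footnote{The preprint \cite{Das} announces that $\Lp^1$-ME determines the Mal'cev completion, and hence the Betti numbers. This is incompatible with the couplings constructed in \cite{DLT}, and we do not use it.} and used central extensions to find finer obstructions for larger $p$. At the other end of the scale, Shalom \cite{Sha} used mutually cobounded $\Lp^\infty$-couplings to show that Betti numbers are quasi-isometry invariants. Sauer \cite{Sau} and Gotfredsen and Kyed \cite{GK} did the same for the cohomology algebra.

L\'opez Neumann and Paucar \cite[Theorems 1 and 4]{LNP} extended Shalom's theorem to finite $p$. For groups with growth of degree $d$, they show that a mutually cobounded $\Lp^p$-coupling preserves the $k$-th Betti number if
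\[
p>2d+2N_2+3\quad(k=2)\qquad\text{or}\qquad p>kd+2\big(N_k^2+(k-2)N_k\big)+1\quad(k\geq2),
\]
where $N_k$ is a product of degrees of filling functions. All these bounds exceed $2d$. We prove the following.

\begin{mythm}\label{thm:main}
Let $\G$ and $\La$ be finitely generated virtually nilpotent groups, and let $d$ be the larger of their degrees of growth. Suppose that they admit a mutually cobounded $\Lp^p$-ME coupling with $p\geq 2d$. Then for all nilpotent subgroups $\G_0\leq\G$ and $\La_0\leq\La$ of finite index, the graded algebras $\Co^*(\G_0,\R)$ and $\Co^*(\La_0,\R)$ are isomorphic. In particular, if $\G$ and $\La$ are nilpotent, then
\[
\dim_\R \Co^k(\G,\R)=\dim_\R \Co^k(\La,\R)\qquad\text{for every }k\geq0.
\]
\end{mythm}

In \cite{LNP} the last equality is stated for all virtually nilpotent groups. In that generality it is false, so the passage to $\G_0$ and $\La_0$ is necessary. Indeed, the fundamental group $\Pi$ of the Klein bottle contains $\Z^2$ with index $2$. The left action of $\Z^2$ and the right action of $\Pi$ on $\Pi$ form a coupling with finite fundamental domains, which is mutually cobounded and $\Lp^p$ for all $p$. Yet $\Co^2(\Z^2,\R)=\R$ and $\Co^2(\Pi,\R)=0$. With this correction, Theorem~\ref{thm:main} contains both the qualitative and the quantitative theorem of \cite{LNP}.

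\paragraph{Averaged pullbacks and degree}
The proof in \cite{LNP} develops a quantitative polynomial cohomology, compares it with ordinary cohomology using polynomial bounds on filling functions (see \cite{Pal}), constructs a transfer map, and invokes a vanishing theorem of Blanc \cite{Bla}. That machinery has other applications, but we need none of it here.

We follow instead the plan by which Antonelli and Young \cite{AY} reproved the quasi-isometry invariance of the cohomology algebra. They average pullbacks of invariant forms under a smooth map with bounded derivatives. The average is multiplicative in cohomology and does not kill the volume form, so it is injective by Poincar\'e duality.

Our task is to carry this out for an unbounded cocycle. We smooth the cocycle with the barycenter of Buser and Karcher \cite{BK}, which Kleiner, M\"uller and Xie \cite{KMX} used to mollify maps between Carnot groups. The main new step concerns the volume form. By the Borel--Cantelli lemma, the smoothings of the two cocycles are inverse to each other up to a sublinear error, as in Cornulier's sublinear equivalences \cite{Cor}. They therefore have degree $\pm1$, and their mean Jacobian is a nonzero multiple of this degree. Multiplicativity is deduced in \cite{AY} from Blanc's theorem. We prove what is needed directly, by the classical device of letting central elements act on cohomology.

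\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects the background and constructs the barycenter. Section~\ref{sec:smooth} smooths the cocycle and computes the degree. Section~\ref{sec:average} treats averages of forms. Section~\ref{sec:appl} deduces Theorem~\ref{thm:main} and gives an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measure equivalence}

\begin{defn}
An \emph{ME coupling} of two finitely generated groups $\G$ and $\La$ is a nonzero standard measure space $(\Omega,m)$ with commuting, free, measure-preserving actions of $\G$ and $\La$, together with Borel fundamental domains $X_\G$ and $X_\La$ of finite measure. Define $p_\G:\Omega\to\G$ and $p_\La:\Omega\to\La$ by $\w\in p_\G(\w)X_\G$ and $\w\in p_\La(\w)X_\La$, and write $|\cdot|$ for word length. The coupling is:
\begin{itemize}
\item $\Lp^p$ if $\w\mapsto|p_\La(\g\w)|$ is in $\Lp^p(X_\La)$ for all $\g\in\G$, and $\w\mapsto|p_\G(\la\w)|$ is in $\Lp^p(X_\G)$ for all $\la\in\La$;
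\item \emph{mutually cobounded} if finitely many $\La$-translates of $X_\La$ cover $X_\G$, and finitely many $\G$-translates of $X_\G$ cover $X_\La$;
\item \emph{ergodic} if the action of $\G\times\La$ is ergodic.
\end{itemize}
\end{defn}

We use the hypotheses of Theorem~\ref{thm:main} only through the condition
\begin{equation}\label{eq:I}
\int_{\g\la(X_\G\cup X_\La)}\big(1+|p_\G|+|p_\La|\big)^p\,\dd m<\infty\qquad\text{for all }(\g,\la)\in\G\times\La.
\end{equation}

\begin{lem}\label{lem:reduce}
If $\G$ and $\La$ admit a mutually cobounded $\Lp^p$-ME coupling, then any two finite index subgroups $\G_1\leq\G$ and $\La_1\leq\La$ admit an ergodic coupling satisfying \eqref{eq:I}.
\end{lem}

\begin{proof}
Since $p_\La(\g\la\w)=\la\,p_\La(\g\w)$, the function $|p_\La|$ is $p$-integrable on every $(\G\times\La)$-translate of $X_\La$. By coboundedness it is $p$-integrable on every translate of $X_\G$ too. The same holds for $|p_\G|$, so the given coupling satisfies \eqref{eq:I}.

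Write $\La=\bigsqcup_{t\in T}\La_1t$ and put $X_{\La_1}=\bigsqcup_{t\in T}tX_\La$. Then $p_\La(\w)\in p_{\La_1}(\w)T$, so $|p_{\La_1}|\leq C(1+|p_\La|)$. Doing the same for $\G_1$ gives a coupling of $\G_1$ and $\La_1$ satisfying \eqref{eq:I}. Its measure is an integral of measures defining ergodic couplings \cite[Lemma 2.2]{Fur}. Almost all of these satisfy the countably many conditions \eqref{eq:I}, by Fubini's theorem.
\end{proof}

\subsection{Nilpotent groups}

By Mal'cev's theorem, a finitely generated torsion-free nilpotent group $\La$ is a cocompact lattice in a simply connected nilpotent Lie group $H$ \cite[Chapter II]{Rag}. Give $H$ a left-invariant Riemannian distance and put $|h|=\dist(1,h)$. On $\La$ this is comparable to word length, and we use it from now on. Let $\ah$ be the Lie algebra of $H$ and $n$ its dimension. We need two classical results.

The first is Nomizu's theorem \cite{Nom}: the cohomology $\Co^*(\ah)$ of the complex $\ext^*\ah^*$ of left-invariant forms is isomorphic, as a graded algebra, to $\Co^*(\La\backslash H,\R)=\Co^*(\La,\R)$. As $\La\backslash H$ is a closed oriented manifold, \emph{Poincar\'e duality} holds in $\Co^*(\ah)$. That is, $\dd$ vanishes on $\ext^{n-1}\ah^*$, and the product $\Co^k(\ah)\times\Co^{n-k}(\ah)\to\ext^n\ah^*$ is a perfect pairing.

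For the second, let $\ah^1=\ah$ and $\ah^{j+1}=[\ah,\ah^j]$. Choose a basis $e_1,\dots,e_n$ and weights $w_i\geq1$ such that $\ah^j$ is spanned by the $e_i$ with $w_i\geq j$. By Bass and Guivarc'h \cite{Bas,Gui}, balls of radius $R\geq1$ in $\La$ have cardinality comparable to $R^{d(\La)}$, where $d(\La)=\sum_i w_i$, and
\begin{equation}\label{eq:box}
1+\Big|\exp\sum_i x_ie_i\Big|\quad\text{is comparable to}\quad 1+\max_i|x_i|^{1/w_i}.
\end{equation}
For $r\geq1$ define the norm $\|\sum_i x_ie_i\|_r=\max_i|x_i|\,r^{-w_i}$. By \eqref{eq:box}, the estimates $|\exp Y|=O(r)$ and $\|Y\|_r=O(1)$ are equivalent, uniformly in $r$. Since $[\ah^i,\ah^j]\subseteq\ah^{i+j}$, we also have
\begin{equation}\label{eq:bracket}
\|[Y_1,Y_2]\|_r\leq C\,\|Y_1\|_r\|Y_2\|_r,\qquad\text{with $C$ independent of $r\geq1$.}
\end{equation}

The next lemma is due to Buser and Karcher \cite[Example 8.1.8]{BK}; see also \cite{KMX}.

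\begin{lem}\label{lem:bar}
Let $h_1,\dots,h_N\in H$, and let $t_1,\dots,t_N\geq0$ have sum $1$. There is a unique $b\in H$, called the \emph{barycenter}, with $\sum_i t_i\log(b^{-1}h_i)=0$. It commutes with left translations. Moreover, $\log b$ is given by a fixed finite sum of iterated brackets of the $\log h_i$ (of length at least one), with coefficients polynomial in the $t_i$.
\end{lem}

\begin{proof}
Put $\Phi(b)=\sum_i t_i\log(b^{-1}h_i)$. The Baker--Campbell--Hausdorff formula gives
\[
\Phi(b\exp Y)\equiv\Phi(b)-Y\pmod{\ah^{j+1}}\qquad\text{for }Y\in\ah^j.
\]
If $b$ and $b\exp Y$ are both zeros of $\Phi$, it follows that $Y$ lies in every $\ah^j$, so $Y=0$. This proves uniqueness, and hence equivariance. Now set $b_1=1$ and $b_{j+1}=b_j\exp\Phi(b_j)$. By induction $\Phi(b_j)\in\ah^j$, and $\log b_j$ has the stated form. As soon as $\ah^j=0$, the point $b_j$ is a zero of $\Phi$.
\end{proof}

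\section{Smoothing and degree}\label{sec:smooth}

In Sections~\ref{sec:smooth} and~\ref{sec:average}, $\G<G$ and $\La<H$ are lattices in nontrivial simply connected nilpotent Lie groups, $d=\max\{d(\G),d(\La)\}$, and $(\Omega,m)$ is an ergodic coupling satisfying \eqref{eq:I} with $p=2d$. A prime denotes the object obtained by exchanging the roles of the two groups.

\subsection{Smoothing the cocycle}

Fix a smooth function $\chi\geq0$ on $G$, with compact support $K$, such that $\sum_{\g\in\G}\chi(\g^{-1}g)=1$ for all $g$. Then $\G K=G$. Let $S$ be a finite symmetric generating set of $\G$ containing every $s$ with $sK\cap K\neq\emptyset$. For $\w\in\Omega$ define
\[
f_\w:\G\to\La,\qquad f_\w(\g)=p_\La(\g^{-1}\w).
\]
Let $F_\w(g)\in H$ be the barycenter of the points $f_\w(\g)$ with weights $\chi(\g^{-1}g)$. By Lemma~\ref{lem:bar}, $F_\w:G\to H$ is smooth and depends measurably on $\w$. For $(\g,\la)\in\G\times\La$ we have
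\begin{equation}\label{eq:equiv}
f_{\g\la\w}=\la\circ f_\w\circ\g^{-1},\qquad F_{\g\la\w}=\la\circ F_\w\circ\g^{-1},
\end{equation}
where group elements act by left translation.

A single function controls all our estimates. Let $r$ be the $\La$-invariant function on $\Omega$ given on $X_\La$ by
\[
r(\w)=1+|p_\G(\w)|+\max_{s\in S}|p_\La(s^{-1}\w)|,
\]
and write $r_\w(\g)=r(\g^{-1}\w)$. By \eqref{eq:I}, we have $r\in\Lp^{2d}(X_\La)$.

\begin{prop}\label{prop:est}
Let $\w\in\Omega$, $\g\in\G$ and $g\in\g K$. The following hold, with constants $C$ independent of $\w$, $\g$ and $g$.
\begin{enumerate}
\item[(a)] $\dist(f_\w(\g s),f_\w(\g))\leq r_\w(\g)$ for $s\in S$, and $\dist(f'_\w(f_\w(\g)),\g)\leq r_\w(\g)$.
\item[(b)] $\dist(F_\w(g),f_\w(\g))\leq C\,r_\w(\g)$.
\item[(c)] Fix $a\in\ext^*\ah^*$ and left-invariant vector fields $X_1,\dots,X_j$ on $G$, with $j\geq0$. Every coefficient $u$ of $F_\w^*a$ in a fixed left-invariant coframe satisfies $|X_1\cdots X_ju(g)|\leq C\,r_\w(\g)^d$.
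\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:equiv} and its primed version, we may assume that $\g=1$ and $\w\in X_\La$. Then $f_\w(1)=1$ and $f'_\w(1)=p_\G(\w)$, so (a) follows from the definition of $r=r(\w)$.

Near $K$, only the points $f_\w(s)$ with $s\in S$ have nonzero weight, and they satisfy $\|\log f_\w(s)\|_r=O(1)$. By Lemma~\ref{lem:bar}, $Y=\log F_\w$ is there a fixed combination of brackets of these vectors, whose coefficients are smooth functions independent of $\w$. By \eqref{eq:bracket}, $Y$ and each of its derivatives have norm $\|\cdot\|_r$ bounded on $K$ independently of $\w$. This gives (b).

The pullback of the Maurer--Cartan form of $H$ is the finite sum
\[
F_\w^{-1}\dd F_\w=\sum_{l\geq0}\frac{(-\ad Y)^l}{(l+1)!}\,\dd Y.
\]
By \eqref{eq:bracket} again, its coefficients and their derivatives are bounded on $K$ in the norm $\|\cdot\|_r$. In terms of the basis $(\theta_i)$ dual to $(e_i)$, this says that $F_\w^*\theta_i$ and each of its derivatives are $O(r^{w_i})$. Finally, $a$ is a linear combination of products of distinct $\theta_i$, and $\sum_iw_i\leq d$. This gives (c).
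\end{proof}

\subsection{The degree of the smoothed maps}

\begin{lem}\label{lem:sublinear}
For almost every $\w$, we have $\dist(F'_\w(F_\w(g)),g)=o(|g|)$ as $|g|\to\infty$.
\end{lem}

\begin{proof}
We first show that, for almost every $\w$, there is a constant $C_\w$ such that
\begin{equation}\label{eq:BC}
r_\w(\g)=o\big(|\g|^{1/2}\big)\ \text{ as }|\g|\to\infty,\qquad
r'_\w(\la)\leq C_\w+|f'_\w(\la)|^{1/2}\ \text{ for all }\la\in\La.
\end{equation}
The action of $\G$ on $\Omega/\La\cong X_\La$ preserves the measure. So for every $\varepsilon>0$,
\[
\sum_{\g\in\G}m\{\w\in X_\La: r_\w(\g)^2>\varepsilon|\g|\}
=\int_{X_\La}\#\{\g:\varepsilon|\g|<r^2\}\,\dd m\leq C_\varepsilon\int_{X_\La}r^{2d}\,\dd m<\infty.
\]
The Borel--Cantelli lemma gives the first estimate. For the second, consider the set $A=\{\w\in\Omega:|p_\G(\w)|<r'(\w)^2\}$. As $r'$ is $\G$-invariant,
\[
\int_{X_\La}\#\{\la:\la^{-1}\w\in A\}\,\dd m(\w)=m(A)=\int_{X_\G}\#\{\g:|\g|<(r')^2\}\,\dd m<\infty.
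\]
So for almost every $\w$, all but finitely many $\la$ satisfy $r'_\w(\la)^2\leq|p_\G(\la^{-1}\w)|=|f'_\w(\la)|$. This proves \eqref{eq:BC}.

Fix such an $\w$, and let $g\in\g K$ with $R=|\g|$ large. By Proposition~\ref{prop:est}(b) and \eqref{eq:BC}, the Cayley graph of $(\La,S')$ contains a path $\la_0,\dots,\la_\ell$ with
\[
\la_0=f_\w(\g),\qquad F_\w(g)\in\la_\ell K',\qquad \ell=o(\sqrt R).
\]
Put $\g_j=f'_\w(\la_j)$. Proposition~\ref{prop:est}(a) gives $\dist(\g_0,\g)=o(\sqrt R)$ and $\dist(\g_{j+1},\g_j)\leq r'_\w(\la_j)$. If $|\g_j|\leq2R$, then $r'_\w(\la_j)\leq2\sqrt R$ by \eqref{eq:BC}. By induction on $j$, for $R$ large all the $\g_j$ therefore satisfy $|\g_j|\leq2R$, and
\[
\dist(\g_j,\g)\leq\dist(\g_0,\g)+2\ell\sqrt R=o(R).
\]
Finally, Proposition~\ref{prop:est}(b) gives $\dist(F'_\w(F_\w(g)),\g_\ell)\leq C\,r'_\w(\la_\ell)\leq2C\sqrt R$.
\end{proof}

Orient $G$ and $H$ by left-invariant volume forms $\vol_G$ and $\vol_H$.

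\begin{prop}\label{prop:degree}
We have $\dim G=\dim H$. There is $\delta\in\{1,-1\}$ such that, for almost every $\w$, the map $F_\w$ is proper and has degree $\delta$.
\end{prop}

\begin{proof}
Write $F'_\w(F_\w(g))=g\exp W(g)$. By \eqref{eq:box} and Lemma~\ref{lem:sublinear}, we have $|\exp(tW(g))|=o(|g|)$ uniformly for $t\in[0,1]$. Thus $(t,g)\mapsto g\exp(tW(g))$ is a proper homotopy from the identity to $F'_\w\circ F_\w$. In particular $F'_\w\circ F_\w$ is proper, hence so is $F_\w$. By symmetry, so is $F'_\w$.

Let $n=\dim G$. The identity of the compactly supported cohomology $\Co^n_c(G)=\R$ now factors through $\Co^n_c(H)$. As $H$ is diffeomorphic to a Euclidean space, this forces $\dim H=n$. The degrees of $F_\w$ and $F'_\w$ are integers with product $1$. The degree of $F_\w$ is measurable in $\w$ and is $(\G\times\La)$-invariant by \eqref{eq:equiv}, so it is almost everywhere constant.
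\end{proof}

\section{Averaging forms}\label{sec:average}

\subsection{The averaged pullback}

Let $\G\times\La$ act on $\Omega\times G$ by $(\g,\la)(\w,g)=(\g\la\w,\g g)$, and let $Z$ be the quotient. We regard functions on $Z$ as invariant functions on $\Omega\times G$. The measure $m\otimes\vol_G$ descends to a finite measure on $Z$, and we rescale $m$ to make it a probability measure. Write $\E u$ for the mean of $u\in\Lp^1(Z)$. If $\kappa\geq0$ is a measurable function on $\Omega\times G$ whose $(\G\times\La)$-translates sum to $1$, then
\begin{equation}\label{eq:unfold}
\E u=\int_{\Omega\times G}\kappa\,u\qquad\text{for $u\geq0$ or $u\in\Lp^1(Z)$}.
\end{equation}
By \eqref{eq:equiv}, two such functions are
\[
\kappa_1(\w,g)=\mathbf 1_{X_\La}(\w)\,\chi(g)\qquad\text{and}\qquad\kappa_2(\w,g)=\mathbf 1_{X_\G}(\w)\,\chi'(F_\w(g)).
\]

Right translations of $G$ preserve the measure on $Z$ and define an orthogonal representation $\pi$ on $V=\Lp^2(Z,\R)$. A $G$-invariant function on $Z$ is a $(\G\times\La)$-invariant function of $\w$ alone, hence a constant. So $\E$ is the orthogonal projection onto the $G$-invariant vectors.

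Let $V^\infty$ be the space of smooth vectors, and let $\ext^*\ag^*\otimes V^\infty$ be the Chevalley--Eilenberg complex. For a basis $(X_j)$ of $\ag$ with dual basis $(\xi_j)$, its differential is
\[
\dd(\xi\otimes v)=\dd\xi\otimes v+\sum_j(\xi_j\wedge\xi)\otimes\pi(X_j)v.
\]
This is the formula for the exterior derivative on $G$ in a left-invariant coframe. Applied to coefficients, $\E$ is a chain map to $\ext^*\ag^*$.

Let $a\in\ext^*\ah^*$. By \eqref{eq:equiv}, each coefficient $u(\w,g)$ of $F_\w^*a$ is a function on $Z$. Proposition~\ref{prop:est}(c) and \eqref{eq:unfold} with $\kappa_1$ show that $u$ and all its left-invariant derivatives lie in $V$, because $r\in\Lp^{2d}(X_\La)$. The identity $\pi(\exp tX)u-u=\int_0^t\pi(\exp sX)Xu\,\dd s$, applied to $u$ and its derivatives, shows that $u\in V^\infty$ and $\pi(X)u=Xu$. We thus obtain chain maps
\[
F^*:\ext^*\ah^*\to\ext^*\ag^*\otimes V^\infty\qquad\text{and}\qquad\varphi=\E\circ F^*:\ext^*\ah^*\to\ext^*\ag^*.
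\]

\begin{lem}\label{lem:volume}
We have $\varphi(\vol_H)\neq0$.
\end{lem}

\begin{proof}
Write $F^*\vol_H=J\vol_G$. By \eqref{eq:unfold} with $\kappa_2$ and Proposition~\ref{prop:degree},
\[
\E J=\int_{X_\G}\Big(\int_GF_\w^*(\chi'\vol_H)\Big)\dd m(\w)=\delta\,m(X_\G)\int_H\chi'\vol_H\neq0.\qedhere
\]
\end{proof}

\subsection{Multiplicativity}

\begin{lem}\label{lem:mult}
If $\alpha,\beta\in\ext^*\ag^*\otimes V^\infty$ are closed and their degrees add up to $n=\dim G$, then $\E(\alpha\wedge\beta)=\E\alpha\wedge\E\beta$.
\end{lem}

\begin{proof}
The operators $\pi(X)$ are skew-symmetric and $\dd$ vanishes on $\ext^{n-1}\ag^*$. So for every $\eta\in\ext^*\ag^*\otimes V^\infty$ of degree $\deg\beta-1$, the Leibniz rule gives
\begin{equation}\label{eq:stokes}
\E(\alpha\wedge\dd\eta)=\pm\,\dd\,\E(\alpha\wedge\eta)=0.
\end{equation}

Choose ideals $\ag=\ag_0\supset\ag_1\supset\dots\supset\ag_n=0$ with $\dim\ag_i/\ag_{i+1}=1$ and $[\ag,\ag_i]\subseteq\ag_{i+1}$. Let $P_i$ be the orthogonal projection onto the space $V_i$ of vectors fixed by $\exp\ag_i$. This subgroup is normal, so $P_i$ commutes with $\pi(G)$, preserves $V^\infty$ and commutes with $\dd$. Since $P_n=\mathrm{Id}$ and $P_0=\E$, it suffices to show that
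\[
\E(\alpha\wedge P_{i+1}\beta)=\E(\alpha\wedge P_i\beta)\qquad\text{for }0\leq i<n.
\]

Take $X\in\ag_i\setminus\ag_{i+1}$ and put $U_t=\pi(\exp tX)$. On $V_{i+1}$ the operators $U_t$ commute with $\pi(G)$. Hence $U_t$ and $\pi(X)$ commute with $\dd$ on the subcomplex $\ext^*\ag^*\otimes V_{i+1}^\infty$. Cartan's formula reads
\[
\dd\iota_X+\iota_X\dd=\pi(X)+N,
\]
where $N$ is the coadjoint action of $X$ on the factor $\ext^*\ag^*$, a nilpotent operator. The left side commutes with $\dd$, so on the subcomplex $N$ does too. The forms $\beta_{j,t}=U_tN^jP_{i+1}\beta$ are therefore closed, and
\[
\partial_t\beta_{j,t}+\beta_{j+1,t}=(\pi(X)+N)\beta_{j,t}=\dd\iota_X\beta_{j,t}.
\]
By \eqref{eq:stokes}, the functions $\psi_j(t)=\E(\alpha\wedge\beta_{j,t})$ satisfy $\partial_t\psi_j=-\psi_{j+1}$. They vanish for large $j$, so $\psi_0$ is a polynomial. It is bounded, hence constant. By von Neumann's mean ergodic theorem, $\frac1T\int_0^T\beta_{0,t}\,\dd t$ tends to $P_i\beta$ as $T\to\infty$. Thus $\E(\alpha\wedge P_{i+1}\beta)=\psi_0(0)=\E(\alpha\wedge P_i\beta)$.
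\end{proof}

\begin{prop}\label{prop:iso}
The map $\varphi$ induces an isomorphism of graded algebras $\Co^*(\ah)\to\Co^*(\ag)$.
\end{prop}

\begin{proof}
Let $a,b\in\ext^*\ah^*$ and $c\in\ext^*\ag^*$ be closed, with degrees adding up to $n$. Lemma~\ref{lem:mult}, applied to $F^*a$ and $F^*b\wedge c$, gives
\[
\varphi(a\wedge b)\wedge c=\E(F^*a\wedge F^*b\wedge c)=\varphi(a)\wedge\varphi(b)\wedge c.
\]
By Poincar\'e duality in $\Co^*(\ag)$, the form $\varphi(a\wedge b)-\varphi(a)\wedge\varphi(b)$ is exact. So $\varphi$ is multiplicative in cohomology, and clearly $\varphi(1)=1$.

If $[a]\neq0$, Poincar\'e duality in $\Co^*(\ah)$ provides a closed form $b$ with $a\wedge b=\vol_H$. Then $[\varphi(a)][\varphi(b)]=[\varphi(\vol_H)]\neq0$ by Lemma~\ref{lem:volume}. So $\varphi$ is injective in cohomology. Exchanging the two groups gives an injection in the other direction. Both algebras are finite dimensional, so $\varphi$ is an isomorphism in cohomology.
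\end{proof}

\section{Application to virtually nilpotent groups}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If one of the groups is finite, then $m(\Omega)<\infty$, so both are finite and there is nothing to prove. Otherwise, choose torsion-free subgroups $\G_1\leq\G_0$ and $\La_1\leq\La_0$ of finite index, with Mal'cev completions $G$ and $H$. They have the same degrees of growth as $\G$ and $\La$. By Lemma~\ref{lem:reduce} they admit an ergodic coupling satisfying \eqref{eq:I} for the given $p$, hence also with exponent $2d$. Proposition~\ref{prop:iso} gives $\Co^*(\ag)\cong\Co^*(\ah)$.

The torsion elements of the nilpotent group $\G_0$ form a finite normal subgroup $T$. The torsion-free group $\G_0/T$ contains $\G_1$ with finite index, so its Mal'cev completion is also $G$. By Nomizu's theorem,
\[
\Co^*(\G_0,\R)\cong\Co^*(\G_0/T,\R)\cong\Co^*(\ag).
\]
In the same way $\Co^*(\La_0,\R)\cong\Co^*(\ah)$.
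\end{proof}

\paragraph{An example}
Let $\mathfrak l_n$ be the Lie algebra with basis $X_1,\dots,X_n$ and brackets $[X_i,X_j]=(j-i)X_{i+j}$, where $X_l=0$ for $l>n$. For $n\geq7$ its second Betti number is $3$, whereas that of its associated Carnot algebra is $\lfloor(n+1)/2\rfloor$; see \cite[Section 4.4]{LNP}, following \cite{Sha}. Both algebras have weights $1,1,2,\dots,n-1$, so $2d=n^2-n+2$. By Theorem~\ref{thm:main}, lattices in the two corresponding groups admit no mutually cobounded $\Lp^p$-ME coupling for $p\geq n^2-n+2$. The range obtained in \cite{LNP} is $p>n^2+n+5$.

\end{document}
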